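\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bg}{\bar g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\kk}{\mathfrak k}
\newcommand{\eps}{\epsilon}
\newcommand{\divf}{\operatorname{div}_{\bar f}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the parametrization\\ of principal slow ancient Ricci flows}
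\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Li recently parametrized the ancient Ricci flows that emerge from a compact shrinker at the principal polynomial rate. We give a short proof of this theorem, under the same condition on the order of the expansion. We regard the parameters as the solutions of a second evolution system. One contraction, in which this system and the flow play interchangeable roles, then yields both the parametrization and its inverse.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
Blow-up limits of Ricci flow are ancient solutions, and at very negative times a noncollapsed ancient solution resembles a shrinking soliton, possibly singular \cite{Perelman,Bamler}. One would like to list the ancient solutions that come out of a given soliton. We fix a closed connected shrinker $(M^n,\bg,\bar f)$, with
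\[
 \Ric_{\bg}+\bar\nabla^2\bar f=\tfrac12\bg,\qquad
 d\nu=(4\pi)^{-n/2}e^{-\bar f}dV_{\bg},\qquad \int_Md\nu=1 .
\]
An ancient flow is \emph{noncollapsed} if its pointed Nash entropy is bounded below. Two flows have the same \emph{germ} if they agree at all sufficiently negative times.

Kr\"oncke \cite{Kr} found nontrivial ancient flows coming out of every compact shrinker that does not locally maximize the entropy. Chan--Ma--Zhang \cite{CMZ}, building on Sun--Wang \cite{SW}, showed that an ancient flow with a smooth compact tangent flow converges to it after rescaling. Choi--Lai \cite{CL} classified the flows for which the convergence is exponential in logarithmic time; see Choi--Mantoulidis \cite{CM} for gradient flows of elliptic functionals. Polynomially convergent solutions of geometric equations go back to Adams--Simon \cite{AS} and Carlotto--Chodosh--Rubinstein \cite{CCR}, and their possible rates were studied by Choi--Hung \cite{CH}.

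Li \cite[Theorem~1.4]{Li} parametrized all ancient Ricci flows that converge at the principal polynomial rate. The purpose of this paper is to give a simpler proof of that theorem. The only earlier proof known to us is the one in \cite{Li}.

\subsection*{The slice and the reduced equation}
We recall the setting of \cite{Li}. Orthogonality and $|\cdot|$ refer to $L^2(d\nu)$, and $\|\cdot\|_k$ is the $C^{k,1/2}$ norm defined by $\bg$. The compact group $G$ of isometries of $\bg$ preserves $\bar f$; its Lie algebra is the space $\kk$ of Killing fields. Let $\cS$ be the kernel of $\divf=e^{\bar f}\operatorname{div}_{\bg}(e^{-\bar f}\,\cdot\,)$ on symmetric two-tensors, and let $f_g$ be the minimizer of Perelman's $\mu(g,1)$. The \emph{special modified Ricci flow} (SMRF) for $g=\bg+h$, with $h\in\cS$ small, is
\begin{equation}\label{eq:smrf}
 h_s=\cV(h):=g-2\Ric_g+\Lie_{X_h}g,
\end{equation}
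where the vector field $X_h$ is determined by
\begin{equation}\label{eq:X}
 \cV(h)\in\cS,\qquad X_h+\nabla^gf_g\perp\kk .
\end{equation}
Up to diffeomorphisms, this is rescaled Ricci flow in the time $s=-\log(-t)$. By an \emph{ancient SMRF} we mean a smooth solution on a half-line $J=(-\infty,s_*]$ that tends smoothly to zero as $s\to-\infty$.

The linearization of $\cV$ is $L=\Delta_{\bar f}+2\Rm_{\bg}$. Split $\cS=E_+\oplus K\oplus E_-$ according to the sign of its eigenvalues, with projections $\Pi_+,\Pi_K,\Pi_-$. The first two summands are finite-dimensional. Put $\cC=E_+\oplus E_-$ and $\cC_k=\cC\cap C^{k,1/2}$. For $N\ge2$, Lemma~\ref{lem:formal} gives unique polynomial maps
\[
 \Psi(b)=b+\sum_{j=2}^NH_j(b),\qquad F(b)=\sum_{j=2}^NF_j(b),
\]
with $H_j:K\to\cC_3$ and $F_j:K\to K$ homogeneous of degree $j$, such that
\begin{equation}\label{eq:formal}
 \|\cV(\Psi(b))-D\Psi(b)F(b)\|_1=O(|b|^{N+1}).
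\end{equation}
We always write $h=\Psi(b)+q$, with $b=\Pi_Kh$ and $q\in\cC$.

Suppose that some $F_j$ is nonzero, let $r$ be the first such degree, and take $N\ge r$. Set
\[
 \alpha=\frac1{r-1},\qquad \kappa=(N+1)\alpha-1 .
\]
An ancient SMRF is \emph{principal} if $|s|^\alpha b(s)$ has a nonzero limit $a$, called its characteristic vector. By Lemma~\ref{lem:decay}, $F_r(a)=\alpha a$. Any nonzero solution of this equation is a \emph{principal characteristic vector}. We denote by $\rho(a)$ the largest real part of an eigenvalue of $DF_r(a)$.

\subsection*{Parametrization of principal slow solutions}
The parameters come from the \emph{model system} on $K\times\cC$,
\begin{equation}\label{eq:model}
 \beta_s=F(\beta),\qquad z_s=B(\beta)z,\qquad\text{where }
 B(\beta)=\bigl(\Id-D\Psi(\beta)\Pi_K\bigr)D\cV(\Psi(\beta))|_{\cC}.
\end{equation}
For a path $u$ on $J$, write $|u|_p=\sup_{s\in J}|s|^p\|u(s)\|_3$. Fix $\eps,\Lambda,R>0$. The parameter space $\mathscr P(a)$ consists of the pairs $(\beta,\zeta)$ with $\zeta=z(s_*)$, where $(\beta,z)$ solves \eqref{eq:model} on $J$ and
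\[
 |s|^\alpha\beta(s)\to a,\qquad \sup_J\bigl||s|^\alpha\beta(s)-a\bigr|<\eps,\qquad |z|_{\kappa+1}<\Lambda .
\]
The solution class $\mathscr M(a)$ consists of the ancient SMRFs on $J$ for which some element of $\mathscr P(a)$ satisfies
\begin{equation}\label{eq:match}
 \Pi_+q(s_*)=\Pi_+\zeta,\qquad |b-\beta|_\kappa+|q-z|_{\kappa+1}\le R .
\end{equation}

\begin{theorem}[Li]\label{thm:main}
Let $\cA$ be a compact $G$-invariant set of principal characteristic vectors, and choose $N$ with $\kappa>\max_{\cA}\rho$. There are $\eps_0,R_0,\Lambda_0>0$ such that, given $0<\eps\le\eps_0$, $R\ge R_0$ and $\Lambda>0$, the following hold for all sufficiently negative $s_*$ and all $a\in\cA$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \eqref{eq:match} defines a bijection
\[
 \Theta_N=(\beta_N,\zeta_N):\mathscr M(a)\to\mathscr P(a),
\]
and $\Theta_N(\gamma^*h)=\gamma^*\Theta_N(h)$ for $\gamma\in G$. Along each $\beta$ occurring in $\mathscr P(a)$, the bounded solutions of $z_s=B(\beta)z$ decay exponentially, and $z\mapsto\Pi_+z(s_*)$ maps them isomorphically onto $E_+$.
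\item For every principal solution $h$ with characteristic vector $a$, exactly one germ $\beta_N(h)$ of a trajectory of $F$ satisfies $|\Pi_Kh-\beta_N(h)|=O(|s|^{-\kappa})$. If $\Lambda\ge\Lambda_0$, then $h$ belongs to $\mathscr M(a)$ once $s_*$ is sufficiently negative, depending on $h$.
\item Germs of noncollapsed ancient Ricci flows with tangent shrinker $(M,\bg,\bar f)$ at $-\infty$, modulo diffeomorphisms, correspond bijectively to germs of ancient SMRFs modulo $G$. Two elements of $\bigcup_{a\in\cA}\mathscr M(a)$ give the same class exactly when their parameters lie in one $G$-orbit. Parabolic rescaling by $e^c$ replaces $\beta_N$ with $\beta_N(\cdot+c)$.
\item Translation of Ricci-flow time leaves $\beta_N$ unchanged. If $E_+=\R\Ric_{\bg}$, any two principal germs with the same $\beta_N$ differ by a unique such translation, so this symmetry removes the parameter $\zeta_N$.
\end{enumerate}
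\end{theorem}

Every bounded family of principal characteristic vectors lies in such a set $\cA$, so all principal germs are covered. Remark~\ref{rem:norms} compares our conventions with those of \cite{Li}.

Li's proof treats the two directions separately. It extracts $\beta_N$ by a shadowing theorem, builds two Green operators along each trajectory, and solves coupled correction equations to invert $\Theta_N$. It also draws on a dichotomy between exponential and neutral decay and on the gradient structure of $F_r$.

Our observation is that SMRF and the model system have the same form,
\[
 (b,q)_s=(F(b),Lq)+O\bigl(|b|^{N+1}+|b|\,\|q\|_3+\|q\|_3^2\bigr).
\]
Near the profile $(|s|^{-\alpha}a,0)$, both are small Lipschitz perturbations of one explicit linear system. A single contraction (Proposition~\ref{prop:main}) therefore attaches to a solution of either system a unique solution of the other. Applied to a flow, it produces both parameters at once; applied to the parameters, it produces the flow. Its uniqueness statement and the intermediate value theorem give (iv). The dichotomy, the gradient structure and the trajectory-dependent Green operators are not needed.

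The coordinates $(b,q)$ and the weights $\kappa,\kappa+1$ are Li's. Freezing the linearization at the leading profile is the device of \cite{AS,CCR}. Comparing two systems by a symmetric fixed point argument is an old idea for ordinary differential equations; see \cite{Levinson,Pugh}. The gauge constructions in Section~\ref{sec:quotient} and Lemma~\ref{lem:translate}, and the standard estimate in the appendix, follow \cite{Li} in abbreviated form. We include their proofs and quote no result from that paper.

\subsection*{Organization of the paper}
Section~\ref{sec:slice} contains the geometric preliminaries. In Section~\ref{sec:coordinates} we bring the two systems to a common form, and in Section~\ref{sec:proof} we compare them and prove Theorem~\ref{thm:main}. The linear parabolic theory is in Appendix~\ref{app}.

\section{Ricci flow in the weighted slice}\label{sec:slice}
We check that SMRF is well defined, that its small solutions are smooth, and that it describes Ricci flows modulo diffeomorphisms.

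\subsection{The equation and its regularity}
We use the following known facts; see \cite{SW,Kr,CZ} and the summary in \cite[Section~2]{LZ}. Near $\bg$, the minimizer $f_g$ is unique and depends smoothly on $g$ in $C^{2,1/2}$. The derivative at $\bg$ of $g\mapsto g-2\Ric_g-2\nabla_g^2f_g$ equals $L$ on $\cS$. The operator $L$ is self-adjoint and preserves $\cS$. Finally, $\Ric_{\bg}\in\cS$ and $L\Ric_{\bg}=\Ric_{\bg}$.

\begin{lemma}\label{lem:field}
Let $h\in\cS$ with $\|h\|_3$ small, and put $g=\bg+h$. Then \eqref{eq:X} determines a unique $X_h$, and
\begin{equation}\label{eq:killing}
 g-2\Ric_g+\Lie_Xg\in\cS\quad\Longleftrightarrow\quad X-X_h\in\kk .
\end{equation}
For each $k\ge3$, the maps $h\mapsto X_h$ and $\cV$ are $G$-equivariant and smooth from $C^{k,1/2}$ to $C^{k-1,1/2}$ and $C^{k-2,1/2}$, respectively. Moreover $\cV(0)=0$ and $D\cV(0)=L$.
\end{lemma}
\begin{proof}
The operator $P_hX=\divf\Lie_X(\bg+h)$ takes values in $\kk^\perp$. It annihilates $\kk$, because $G$ preserves $\cS$. Since $P_0$ is elliptic and self-adjoint with kernel $\kk$, the map
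\[
 P_h:C^{k-1,1/2}\cap\kk^\perp\to C^{k-3,1/2}\cap\kk^\perp
\]
is an isomorphism for $k=3$ by perturbation. By elliptic regularity it is one for every $k$ with $h\in C^{k,1/2}$. The left side of \eqref{eq:killing} says that $P_hX=-\divf(g-2\Ric_g)$, which fixes the $\kk^\perp$-component of $X$. The second condition in \eqref{eq:X} fixes the $\kk$-component. Both depend smoothly and equivariantly on $h$.

The soliton equation gives $X_0=-\bar\nabla\bar f$ and $\cV(0)=0$. Hence $D\cV(0)h-Lh$ is a Lie derivative of $\bg$, so it is orthogonal to $\cS$. It also lies in $\cS$, and therefore vanishes.
\end{proof}

The equation is nonlocal, but the slice condition makes its nonlocal part of first order. Regularity therefore follows from a direct bootstrap.

\begin{lemma}\label{lem:smooth}
Let $h\in C(J;C^{3,1/2})\cap C^1(J;C^{1,1/2})$ solve \eqref{eq:smrf}, with $\sup_J\|h\|_3$ small and $\|h(s)\|_3\to0$ as $s\to-\infty$. Then $h$ is an ancient SMRF.
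\end{lemma}
\begin{proof}
Let $W^l=g^{ij}(\Gamma^l_{ij}-\bar\Gamma^l_{ij})$ be DeTurck's field and $Z=X_h-W$. The usual Ricci--DeTurck formula \cite{DeTurck,Shi} gives
\begin{equation}\label{eq:deturck}
 h_s-g^{ij}\bar\nabla_i\bar\nabla_jh=Q(h,\bar\nabla h)+\Lie_Zg,
\end{equation}
with $Q$ a smooth bundle map. Apply $\divf$ and commute derivatives. Since $\divf h=0$, the time derivative and all third derivatives of $h$ drop out, leaving
\[
 P_hZ=Q'(h,\bar\nabla h,\bar\nabla^2h)
\]
with $Q'$ smooth. Suppose that $h$ is bounded and continuous in $C^{k,1/2}$ for some $k\ge3$. Elliptic Schauder estimates give the same for $Z$. The right side of \eqref{eq:deturck} is then bounded and continuous in $C^{k-1,1/2}$, so by \eqref{eq:schauder} $h$ is bounded and continuous in $C^{k+1,1/2}$. By induction and interpolation, $h\to0$ in every spatial norm. The equation and Lemma~\ref{lem:field} give the same for all time derivatives.
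\end{proof}

\subsection{The geometric quotient}\label{sec:quotient}
The next lemma is a weighted form of Ebin's slice theorem \cite{Ebin}.

\begin{lemma}\label{lem:slice}
\textup{(a)} For each smooth $u$ with $\|u\|_3$ small there is a diffeomorphism $\chi_u$, equal to $\Id$ if $u\in\cS$, such that $S(u):=\chi_u^*(\bg+u)-\bg\in\cS$. For any $j,k$, the maps $u\mapsto\chi_u$ and $S$ are $C^j$ into $C^k$ with respect to a sufficiently high norm of $u$. The derivative $DS(0)$ is the orthogonal projection onto $\cS$.

\textup{(b)} If $h_1,h_2\in\cS$ are small in $\|\cdot\|_3$ and $\phi^*(\bg+h_1)=\bg+h_2$, then $\phi\in G$.
\end{lemma}
\begin{proof}
Let $\vartheta_Y(x)=\exp^{\bg}_xY(x)$. The map $(Y,u)\mapsto\divf(\vartheta_Y^*(\bg+u)-\bg)$ is $C^j$ from $(C^{k+2,1/2}\cap\kk^\perp)\times C^{k+j+2,1/2}$ to $C^{k,1/2}\cap\kk^\perp$. Its $Y$-derivative at the origin is $P_0$. The implicit function theorem with $(j,k)=(1,0)$ gives a unique small zero $Y(u)$, which vanishes for $u\in\cS$. Put $\chi_u=\vartheta_{Y(u)}$. Elliptic regularity, followed by the implicit function theorem for larger $j,k$, gives the stated smoothness. As $DS(0)u\in\cS$ differs from $u$ by a Lie derivative of $\bg$, part (a) follows.

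In (b), the transformation law for Christoffel symbols bounds $\phi^{\pm1}$ in $C^4$. By Arzel\`a--Ascoli, $\phi$ is as close to $G$ in $C^3$ as we please when $h_1,h_2$ are small. The implicit function theorem on $G$ then gives $\phi=\gamma\circ\vartheta_Y$ with $\gamma\in G$ and $Y\perp\kk$ small. By uniqueness, $Y=Y(\gamma^*h_1)=0$.
\end{proof}

For a Ricci flow $g(t)$ put $\hat g(s)=e^sg(-e^{-s})$, so that $\hat g_s=\hat g-2\Ric_{\hat g}$. We quote the theorem of Chan--Ma--Zhang \cite[Corollary~1.3 and Theorem~1.6]{CMZ}. For any fixed large $k$, a noncollapsed ancient Ricci flow on $M$ has tangent shrinker $(M,\bg,\bar f)$ if and only if $\psi_s^*\hat g(s)\to\bg$ in $C^k$ for some smooth family of diffeomorphisms $\psi_s$.

Call $X=d\psi_s^{-1}(\partial_s\psi_s)$ the \emph{velocity} of such a family. The metric $g'=\psi_s^*\hat g$ solves $g'_s=g'-2\Ric_{g'}+\Lie_Xg'$. If $\chi_s$ has velocity $X'$, then $\psi_s\circ\chi_s$ has velocity $\chi_s^*X+X'$. An SMRF $h$ \emph{represents} $g(t)$ if $\bg+h=\psi_s^*\hat g$ for a family with velocity $X_h$.

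\begin{proposition}\label{prop:quotient}
Representation is a bijection between germs of ancient SMRFs modulo $G$ and germs of noncollapsed ancient Ricci flows with tangent shrinker $(M,\bg,\bar f)$ modulo diffeomorphisms. If $h_1,h_2$ are small in $\|\cdot\|_3$ on $J$ and represent the same class, then $h_2=\gamma^*h_1$ on all of $J$ for some $\gamma\in G$.
\end{proposition}
\begin{proof}
Given $h$, integration of $X_h$ produces a Ricci flow represented by $h$, unique up to a fixed diffeomorphism. Each $\gamma^*h$ represents it too. Metrics near $\bg$ have uniformly positive scalar curvature and uniform Sobolev constants, hence Perelman's $\nu$-entropy is bounded below along the tail. This bounds the Nash entropy, and \cite{CMZ} identifies the tangent shrinker.

Given the Ricci flow, \cite{CMZ} provides $\psi_s^*\hat g=\bg+u(s)$ with $u\to0$. The family $\psi_s\circ\chi_{u(s)}$ pulls $\hat g$ back to $\bg+S(u)$. By \eqref{eq:killing}, its velocity is $X_{S(u)}+\Xi_s$ with $\Xi_s\in\kk$. Solve
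\begin{equation}\label{eq:horizontal}
 \partial_s\gamma_s=-\Xi_s\circ\gamma_s\quad\text{in }G,\qquad\text{and put}\quad h=\gamma_s^*S(u).
\end{equation}
Then $\psi_s\circ\chi_{u(s)}\circ\gamma_s$ has velocity $\gamma_s^*X_{S(u)}=X_h$. Thus $h$ represents the flow, and it is an ancient SMRF by Lemma~\ref{lem:smooth}.

Finally, let $h_1,h_2$ be as in the statement. After a fixed diffeomorphism their Ricci flows agree on a tail, hence on $J$ by uniqueness \cite{Hamilton}. If $\psi^1_s,\psi^2_s$ are the two families, then $\gamma_s=(\psi^1_s)^{-1}\circ\psi^2_s$ lies in $G$ by Lemma~\ref{lem:slice}(b), and $h_2=\gamma_s^*h_1$. Its velocity is $X_{h_2}-\gamma_s^*X_{h_1}=0$.
\end{proof}

\section{Reduced coordinates}\label{sec:coordinates}
We write SMRF and the model system in the same form, and estimate the complementary part of a principal solution.

\subsection{The two systems}
The first lemma is the usual formal approximation of a center manifold \cite{Carr}.

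\begin{lemma}\label{lem:formal}
Condition \eqref{eq:formal} determines $H_j$ and $F_j$ uniquely. They are $G$-equivariant and independent of $N\ge j$.
\end{lemma}
\begin{proof}
The Taylor term of degree $j$ in $\cV(\Psi)-D\Psi\,F$ is $LH_j-F_j$ plus an $\cS$-valued expression in the coefficients of lower degree. The map $(H,F)\mapsto LH-F$ is an equivariant isomorphism $\cC_3\times K\to\cS\cap C^{1,1/2}$. The claim follows by induction on $j$.
\end{proof}

In the coordinates $h=\Psi(b)+q$, equation \eqref{eq:smrf} reads
\[
 b_s=\Pi_K\cV(\Psi(b)+q),\qquad q_s=\bigl(\Id-D\Psi(b)\Pi_K\bigr)\cV(\Psi(b)+q).
\]
Call this \emph{system $1$}, and call \eqref{eq:model} \emph{system $0$}. For $u=(b,q)$, write system $j$ as
\begin{equation}\label{eq:system}
 u_s=(F(b),Lq)+\cN^j(b,q).
\end{equation}
Each $\cN^j=(\cN^j_K,\cN^j_{\cC})$ is a smooth map from a neighborhood of zero in $K\times\cC_3$ to $K\times\cC_1$. Solutions are understood to be continuous in the first space and $C^1$ in the second.

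By \eqref{eq:formal} and $D\cV(0)=L$, we have $\cN^1(b,0)=O(|b|^{N+1})$ and $D\cN^1(0,0)=0$. The map $\cN^0(b,q)=(0,D_q\cN^1_{\cC}(b,0)q)$ has the same two properties. Taylor's theorem therefore gives, for both systems,
\begin{equation}\label{eq:taylor}
 \|\cN^j(b,0)\|_1\le C|b|^{N+1},\quad
 \|D_b\cN^j\|\le C(|b|^N+\|q\|_3),\quad
 \|D_q\cN^j\|\le C(|b|+\|q\|_3).
\end{equation}

\subsection{Decay of the complement}
\begin{lemma}\label{lem:decay}
Let $h$ be principal with characteristic vector $a$. Then $F_r(a)=\alpha a$, and
\[
 \limsup_{s\to-\infty}|s|^{\kappa+1}\|q(s)\|_3\le C|a|^{N+1},
\]
where $C$ depends only on the shrinker and $N$.
\end{lemma}
\begin{proof}
We have $q_s=(L+E(s))q+\cN^1_{\cC}(b,0)$, where $E(s)=\int_0^1D_q\cN^1_{\cC}(b,tq)\,dt\to0$. Since $(N+1)\alpha=\kappa+1$, the forcing is at most $C|a|^{N+1}|s|^{-\kappa-1}$ on a tail. By Lemma~\ref{lem:linear}, this linear equation has a solution obeying a bound of the same form, and $q$ differs from it by an exponentially decaying term. This proves the estimate.

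It follows that $b_s=F_r(b)+O(|s|^{-(r+1)\alpha})=|s|^{-1-\alpha}(F_r(a)+o(1))$. Integrating from $-\infty$ gives $a=F_r(a)/\alpha$.
\end{proof}

\section{Parametrization of principal slow solutions}\label{sec:proof}
We now compare the two systems and deduce the theorem. Fix $\cA$ and $N$ as in Theorem~\ref{thm:main}, let $a\in\cA$, and put $A=DF_r(a)$. Constants are independent of $a$ and $s_*$. Euler's identity gives $Aa=r\alpha a=(1+\alpha)a$, so
\begin{equation}\label{eq:exponents}
 \kappa>1+\alpha,\qquad N\alpha>2 .
\end{equation}

\subsection{Comparison of the two systems}
For paths $u=(b,q)$ in $K\times\cC_3$ and $f=(f_K,f_{\cC})$ in $K\times\cC_1$, set
\[
 \|u\|_*=|b|_\kappa+|q|_{\kappa+1},\qquad [f]=\sup_J|s|^{\kappa+1}\|f(s)\|_1 .
\]
Let $T_\eps$ be the convex set of continuous paths $u$ with
\[
 \bigl||s|^\alpha b(s)-a\bigr|\le\eps,\qquad |s|\,\|q(s)\|_3\le\eps\qquad(s\in J).
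\]
Write $u\sim u'$ if $\|u-u'\|_*<\infty$ and $\Pi_+q(s_*)=\Pi_+q'(s_*)$. This is an equivalence relation.

\begin{proposition}\label{prop:main}
There are $\eps_0,R_0>0$ such that, given $0<\eps\le\eps_0$ and $\Lambda>0$, the following hold for all sufficiently negative $s_*$ and for $\{i,j\}=\{0,1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u,u'\in T_{2\eps_0}$ solve system $j$ and $u\sim u'$, then $u=u'$.
\item If $v=(b,q)\in T_\eps$ solves system $i$ and $|q|_{\kappa+1}\le\Lambda$, then system $j$ has a solution $u\in T_{2\eps}$ with $u\sim v$ and $\|u-v\|_*\le R_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cD(x,y)=(|s|^{-1}Ax,Ly)$. We claim that for continuous $f$ with $[f]<\infty$, the equation $w_s=\cD w+f$ has exactly one solution $w=\cG f$ with $w\sim0$, and that
\begin{equation}\label{eq:green}
 \|\cG f\|_*\le C_0[f].
\end{equation}
For the $\cC$-component this is Lemma~\ref{lem:linear} with $E=0$ and weight $|s|^{\kappa+1}$. For the $K$-component, fix $\bar\rho$ with $\max_{\cA}\rho<\bar\rho<\kappa$. Cauchy's formula for $\tau^A=e^{A\log\tau}$ gives $\|\tau^A\|\le C\tau^{\bar\rho}$ for $\tau\ge1$, uniformly on $\cA$. Hence
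\[
 x(s)=\int_{-\infty}^s(t/s)^Af_K(t)\,dt
\]
is a solution with $|x|_\kappa\le C[f]/(\kappa-\bar\rho)$. A homogeneous solution with $|x|_\kappa<\infty$ vanishes, since $x(s)=(t/s)^Ax(t)\to0$ as $t\to-\infty$. This proves the claim.

System $j$ can be written as $u_s=\cD u+\cR^j(u)$, where
\[
 \cR^j(u)=\bigl(F(b)-|s|^{-1}Ab,\,0\bigr)+\cN^j(b,q).
\]
On $T_{2\eps_0}$, with $\eps_0\le1$, homogeneity gives $|s|DF(b)=DF_r(|s|^\alpha b)+O(|s|^{-\alpha})$. Together with \eqref{eq:taylor} and \eqref{eq:exponents}, this yields
\[
 |s|\,\|D_b\cR^j\|+\|D_q\cR^j\|\le C(\eps_0+|s_*|^{-\alpha}).
\]
Choose $\eps_0$ small and $|s_*|$ large. By the mean value theorem,
\begin{equation}\label{eq:lip}
 [\cR^j(u)-\cR^j(u')]\le\frac1{2C_0}\|u-u'\|_*\qquad(u,u'\in T_{2\eps_0}).
\end{equation}
In (a) we have $u-u'=\cG(\cR^j(u)-\cR^j(u'))$, so $\|u-u'\|_*\le\frac12\|u-u'\|_*$ and $u=u'$.

For (b), put $e=\cN^j(v)-\cN^i(v)$. By \eqref{eq:taylor},
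\[
 [e]\le C_1(1+\Lambda|s_*|^{-\alpha})\le2C_1
\]
for large $|s_*|$, with $C_1$ independent of $\eps$ and $\Lambda$. Set $R_0=4C_0C_1$ and require $R_0|s_*|^{\alpha-\kappa}\le\eps$, so that $v+w\in T_{2\eps}$ whenever $\|w\|_*\le R_0$. By \eqref{eq:green} and \eqref{eq:lip}, the map
\begin{equation}\label{eq:contraction}
 w\longmapsto\cG\bigl(\cR^j(v+w)-\cR^j(v)+e\bigr)
\end{equation}
sends this ball to itself and has Lipschitz constant at most $\frac12$. Its fixed point $w$ gives the solution $u=v+w$.
\end{proof}

\subsection{The parametrization}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)--(iii)}]
(i) Since $\|B(\beta)-L\|\le C|s|^{-\alpha}$, the assertion about bounded solutions $z$ is part of Lemma~\ref{lem:linear}. In particular, we may identify $(\beta,\zeta)\in\mathscr P(a)$ with the solution $v=(\beta,z)$ of system~$0$. Condition \eqref{eq:match} says that $u=(b,q)$ satisfies $u\sim v$ and $\|u-v\|_*\le R$.

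Take $(\Lambda+R)|s_*|^{\alpha-\kappa}\le\eps$. Then $v\in T_\eps$, and \eqref{eq:match} forces $u\in T_{2\eps}$. By Proposition~\ref{prop:main}(a), each of $u$ and $v$ determines the other. By part (b) with $(i,j)=(0,1)$, every $v$ is matched by some $u$, and $h=\Psi(b)+q$ is an ancient SMRF by Lemma~\ref{lem:smooth}. So $\Theta_N$ is a bijection. It is equivariant because $G$ preserves both systems and condition \eqref{eq:match}.

(ii) By Lemma~\ref{lem:decay}, for all sufficiently negative $s_*$ we have $u\in T_{\eps/3}$ and $|q|_{\kappa+1}\le\Lambda_1$, where $\Lambda_1$ does not depend on $h$. Proposition~\ref{prop:main}(b) with $(i,j)=(1,0)$ gives a solution $(\beta,z)\in T_{2\eps/3}$ of the model system satisfying \eqref{eq:match}. Moreover
\[
 |z|_{\kappa+1}<\Lambda_0:=\Lambda_1+R_0+1,
\]
and $|s|^\alpha\beta\to a$ because $\kappa>\alpha$. Thus $h\in\mathscr M(a)$ if $\Lambda\ge\Lambda_0$. If $\beta'$ is another trajectory with $b-\beta'=O(|s|^{-\kappa})$, then on a tail $(\beta,0)$ and $(\beta',0)$ are equivalent solutions of system~$0$ in $T_{2\eps_0}$. Hence they coincide.

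(iii) The first two assertions follow from Proposition~\ref{prop:quotient} and (i). The rescaled flow $e^cg(e^{-c}t)$ has normalization $\hat g(s+c)$, so it is represented by $h(\cdot+c)$. Uniqueness in (ii) identifies its trajectory as $\beta_N(\cdot+c)$.
\end{proof}

\begin{remark}\label{rem:norms}
In \cite{Li}, principal solutions are those with characteristic exponent $r+1$, which by the definition of that exponent means $|s|^\alpha b\to a\ne0$. The number $\rho(a)$ is there the largest eigenvalue of the symmetric matrix $A$, so the condition on $N$ is the same as ours.

The weighted norms of \cite[Theorem~6.8]{Li} also include $\|\partial_s\,\cdot\,\|_1$ and are taken over unit time intervals. The proof above applies to them after enlarging $R_0$ and $\Lambda_0$ by a fixed factor. Indeed, $\|z_s\|_1\le C\|z\|_3$, the fixed point of \eqref{eq:contraction} satisfies $[w_s-\cD w]\le4C_1$, and uniqueness used only the weaker norms.
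\end{remark}

\subsection{Translation of Ricci-flow time}
\begin{lemma}\label{lem:translate}
Let the ancient SMRF $h$ represent $g(t)$. For $\theta\in\R$, the flow $g(t+\theta)$ is represented by an ancient SMRF $h^\theta$. It is defined and continuous in $(\theta,s)$ wherever $|s|^{-1}$ and $\eta=\theta e^s$ are sufficiently small, and in $\|\cdot\|_3$,
\begin{equation}\label{eq:translate}
 h^\theta(s)=h(s)-2\eta\Ric_{\bg}+o(\eta)\qquad\text{as }(s,\eta)\to(-\infty,0).
\end{equation}
\end{lemma}
\begin{proof}
The normalization of $g(t+\theta)$ is $(1-\eta)\hat g(\sigma)$, where $\sigma=s-\log(1-\eta)$. Let $\psi_s$ be the family belonging to $h$. Then $s\mapsto\psi_\sigma$ has velocity $X=(1-\eta)^{-1}X_{h(\sigma)}$ and pulls this metric back to $\bg+u=(1-\eta)(\bg+h(\sigma))$. As $h\to0$ with all derivatives, in every spatial norm
\[
 u=h-\eta\bg+o(\eta),\qquad u_s=h_s+O(\eta),\qquad X=X_h+O(\eta).
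\]
Apply the construction \eqref{eq:horizontal} to $u$. Since $\chi_{h(s)}=\Id$ for all $s$, Lemma~\ref{lem:slice}(a) shows that $\chi_{u(s)}$ is within $O(\eta)$ of the identity and has velocity $O(\eta)$. The soliton equation $\bg=2\Ric_{\bg}+\Lie_{\bar\nabla\bar f}\bg$ gives $DS(0)\bg=2\Ric_{\bg}$. Therefore
\[
 S(u)=h-2\eta\Ric_{\bg}+o(\eta),\qquad \Xi_s=O(|\theta|e^s).
\]
We may thus solve \eqref{eq:horizontal} with $\gamma_{-\infty}=\Id$. The solution is continuous in $\theta$ and within $O(\eta)$ of the identity. Because $S(u)=o(1)$ in every norm, $h^\theta=\gamma_s^*S(u)=S(u)+o(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
By \eqref{eq:translate}, $h^\theta-h=O(e^s)$, so $\beta_N(h^\theta)=\beta_N(h)$.

Suppose that $E_+=\R\Ric_{\bg}$ and $\beta_N(h_1)=\beta_N(h_2)$. Let $u_1,u_2,u^\theta$ be the coordinates of $h_1,h_2,h_1^\theta$, with complementary parts $q_1,q_2,q^\theta$. By Lemma~\ref{lem:decay} and (ii), for large $|s_*|$ we have $u_1,u_2\in T_{\eps_0}$ and $\|u_1-u_2\|_*<\infty$.

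Let $\theta$ range over the interval $|\theta|e^{s_*}\le|s_*|^{-2}$. Then $|\theta|e^s\le|s|^{-2}$ on $J$, so \eqref{eq:translate} gives $u^\theta\in T_{2\eps_0}$ and $\|u^\theta-u_2\|_*<\infty$. Since $\Pi_+D\Psi(0)=0$ and $q_1-q_2=O(|s|^{-\kappa-1})$ with $\kappa>1$, it also gives
\[
 \Pi_+(q^\theta-q_2)(s_*)=-2\theta e^{s_*}\Ric_{\bg}+o(|s_*|^{-2})
\]
as $s_*\to-\infty$, uniformly in $\theta$. This continuous function takes values in a line and has opposite signs at the ends of the interval. At a zero, $u^\theta\sim u_2$, and Proposition~\ref{prop:main}(a) gives $h_2=h_1^\theta$. The value of $\theta$ is unique, since $e^{-s}(h_1^\theta-h_1)\to-2\theta\Ric_{\bg}$.
\end{proof}

\appendix
\section{A weighted estimate on the complement}\label{app}
We use the interior Schauder estimate for data that are H\"older continuous in space only \cite{Brandt,DZ}. Let $k\ge1$ and $P=a^{ij}\bar\nabla_i\bar\nabla_j+P'$, where $(a^{ij})\ge\frac12\bg^{-1}$ and $P'$ is a fixed first-order operator with smooth coefficients. Suppose that $a^{ij}$ and $f$ are continuous from $[s-2,s]$ to $C^{k,1/2}$. Then a solution of $u_s=Pu+f$ satisfies
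\begin{equation}\label{eq:schauder}
 \|u(s)\|_{k+2}\le C\sup_{[s-2,s]}\bigl(\|u\|_{L^2}+\|f\|_k\bigr),
\end{equation}
where $C$ depends on $k$, $\bg$, $P'$ and $\sup\|a^{ij}\|_k$. For $P=L$ this includes distributional solutions that are continuous in $L^2$. Applied to time differences, the estimate shows that $u$ is continuous in $C^{k+2,1/2}$.

Let $2\lambda>0$ be the least absolute value of an eigenvalue of $L$ on $\cC$. A \emph{weight} is a positive function $\omega$ on $J$ whose logarithm is $\lambda$-Lipschitz. Examples are $1$, $e^{\lambda|s|}$, and $|s|^p$ when $|s_*|\ge p/\lambda$.

\begin{lemma}\label{lem:linear}
There are $\delta,C>0$, depending only on the shrinker, with the following property. Let $\omega$ be a weight, and let $E(s):\cC_3\to\cC_1$ be a continuous family of operators of norm at most $\delta$. For $\xi\in E_+$ and $f\in C(J;\cC_1)$ with $\sup\omega\|f\|_1<\infty$, the problem
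\[
 q_s=(L+E(s))q+f,\qquad \Pi_+q(s_*)=\xi,\qquad \sup_J\omega\|q\|_3<\infty
\]
has exactly one solution, and
\[
 \sup_J\omega\|q\|_3\le C\Bigl(\omega(s_*)|\xi|+\sup_J\omega\|f\|_1\Bigr).
\]
In particular, the bounded solutions with $f=0$ are parametrized by $\xi\in E_+$ and are $O(e^{\lambda s})$.
\end{lemma}
\begin{proof}
For $E=0$, set
\[
 q(s)=e^{(s-s_*)L}\xi+\int_{-\infty}^se^{(s-t)L}\Pi_-f(t)\,dt-\int_s^{s_*}e^{(s-t)L}\Pi_+f(t)\,dt .
\]
Each propagator from time $t$ to time $s$ in this formula has $L^2$ norm at most $e^{-2\lambda|s-t|}$. Hence
\[
 \omega(s)\|q(s)\|_{L^2}\le\omega(s_*)|\xi|+\frac2\lambda\sup_J\omega\|f\|_{L^2},
\]
and \eqref{eq:schauder} gives the estimate. A solution with $f=0$ and $\xi=0$ lies in $E_-$, so
\[
 \|q(s)\|_{L^2}\le e^{-2\lambda(s-t)}\|q(t)\|_{L^2}\to0\qquad(t\to-\infty).
\]
This proves uniqueness. The case of general $E$ follows by a Neumann series when $\delta$ is small. For the last assertion, use existence with $\omega=e^{\lambda|s|}$ and uniqueness with $\omega=1$.
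\end{proof}

\end{document}
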